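# Existence of rotating hairy black holes in cubic Galileon theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotically flat rotating black holes with a linearly time-dependent scalar field are proved to exist in the cubic Galileon theory. They solve the complete nonlinear field equations, have a regular Killing horizon, and were so far known only numerically. The stationary problem is shown to be elliptic exactly when a dimensionless coupling $\hat\gamma$ exceeds $2$. Above this threshold, and outside a bounded set of couplings that can accumulate only at the threshold, each static black hole can be given any sufficiently small angular velocity. The rotating solutions have zero mass and nonzero angular momentum, and they are not circular. An exact relation replacing the zeroth law is also obtained.

## 1. Introduction

Gravitational wave detectors and horizon-scale interferometers observe black holes that rotate. Confronting a modified theory of gravity with such data requires its rotating solutions. These are rarely available in closed form, and their existence is usually inferred from numerical calculations.

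The cubic Galileon is the simplest Horndeski theory whose scalar Lagrangian contains second derivatives. Its no-hair theorem [1] is evaded when the scalar field grows linearly with time [2], and static black holes of this kind were integrated numerically in [3].

Van Aelst, Gourgoulhon, Grandclément and Charmousis [4] set these black holes into rotation with a circular metric ansatz, and orbits and images were then studied in [5]. Two of the field equations were violated, so these configurations are approximate. Grandclément [6] dropped circularity and obtained numerically convergent solutions, with vanishing mass and non-uniform surface gravity. Similar computations now cover other Horndeski models [7]. On the analytical side, the equations are known to first order in the rotation [8], and closed-form rotating solutions exist in other theories [9–11]. No existence proof seems to be available for the cubic Galileon.

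Such a proof is given here. Two features set the problem apart from earlier rigorous constructions of hairy black holes such as [12]. The solutions are far from Kerr, so the linearized operator must be inverted on a background that is not known explicitly. Moreover, neither circularity nor a bifurcation surface can be assumed. The analysis also reveals a sharp threshold in the coupling, below which the stationary scalar equation is hyperbolic near the horizon. The theorem holds above this threshold, for small but finite rotation.

Several tools are borrowed. The effective metric of the scalar field comes from [13], and the field redefinition that separates it from the graviton from [14]. The use of high regularity to obtain a Fredholm operator at a horizon follows [15, 16]. The last step is an implicit function argument for exact sequences, of the kind discussed in [17].

Section 2 introduces the model and its static solutions, and states the theorem. Section 3 reduces the problem to ordinary differential equations, which are solved in section 4. Physical properties are derived in section 5. Two calculations are deferred to the appendices.

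## 2. The cubic Galileon model

### 2.1. Dynamics

As in [4, 6], the cosmological constant and the canonical kinetic term are set to zero:
$$S=\int\left[\zeta R^{(g)}+\gamma(\partial\phi)^2\Box\phi\right]\sqrt{|\det g|}\,d^4x. \tag{1}$$
The scalar field grows at a constant rate $q\neq0$ along the stationary Killing vector $\xi$. From now on $\phi$ is divided by $q$, so that $\xi^\mu\partial_\mu\phi=1$. The only remaining parameter is $a=\gamma q^3/\zeta$, taken positive as in [4].

Write $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, $X=\phi_\mu\phi^\mu$ and $\Theta=\Box\phi$. The field equations are
$$E_{\mu\nu}\equiv R_{\mu\nu}-a\left[\phi_{(\mu}\partial_{\nu)}X-\Theta\left(\phi_\mu\phi_\nu-\tfrac12Xg_{\mu\nu}\right)\right]=0, \tag{2}$$
$$E_\phi\equiv\Theta^2-\phi_{\mu\nu}\phi^{\mu\nu}-aX\phi^\mu\partial_\mu X+\tfrac12aX^2\Theta=0. \tag{3}$$
Equation (3) is the conservation of the current $\Theta\phi_\mu-\frac12\partial_\mu X$, with the Ricci tensor eliminated by (2). If a bar denotes trace reversal, any configuration obeys the Bianchi identity
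$$\nabla^\mu\bar E_{\mu\nu}-a\phi_\nu\left(E_\phi-E_{\alpha\beta}\phi^\alpha\phi^\beta\right)=0. \tag{4}$$

### 2.2. Static hairy solutions

In ingoing coordinates, a static and spherically symmetric configuration reads
$$ds^2=-h\,dv^2+2\,dv\,dr+R^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \partial_v\phi=1. \tag{5}$$
A prime denotes $\partial_r$, and $D=R\,d/dR$. Define
$$n=R',\qquad b=1+h\phi',\qquad B=b^2,\qquad \epsilon=1-B,\qquad w=1+3B.$$
Then $hX=-\epsilon$ and $\Theta=(R^2b)'/R^2$. The equations $\bar E^r{}_v=\bar E^r{}_r=\bar E_{rr}=0$ are equivalent to
$$h'X+\frac{4Bn}{R}=0,\qquad hn^2+Rh'n=1,\qquad -\frac{2n'}{R}=a\phi'(X'-\Theta\phi'). \tag{6}$$
By (4), they imply the other field equations. (The third static equation printed in [4] agrees with (6) once its prefactor $f\Psi'^2$ is read as $f\Psi'^2-q^2/h$.)

The first two equations give $XDh=-4B$, $hX'=2b\Theta$ and $n^2=-X/w$. Defining a function $z$ by the first relation below, one finds
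$$DX=-2BzX,\qquad Db=\nu b,\qquad \nu\equiv\epsilon z-2,\qquad \Theta=nb\epsilon z/R. \tag{7}$$
Hence $D\ln n^2=B(12-8z)/w$. The third equation of (6) reads $D\ln n^2=mBz/w$, with $m$ given below. Therefore
$$z=\frac{12}{8+m},\qquad m=\frac{aR\,(|X|w)^{3/2}}{b}. \tag{8}$$
The system (7)–(8) is regular at the horizon $\mathcal H$, where $b=1$. Its solutions are labelled by the dimensionless coupling
$$\hat\gamma=aR_{\mathcal H}|X_{\mathcal H}|^{3/2}=m_{\mathcal H}/8.$$

**Proposition 1.** *For each $\hat\gamma>0$, the system (7)–(8) has a unique solution on $R\ge R_{\mathcal H}$ with $b(R_{\mathcal H})=1$ and $X\to-1$. It satisfies $1<|X|<4$, $h'>0$, $z=O(R^{-3})$ and $b\sim d_0/R^2$ with $d_0>0$.*

*Proof.* Start from $b=1$ and $X_{\mathcal H}<0$. Since $0<z<3/2$, one has $-2\le\nu<-1/2$ and
$$0\le\ln\frac{X_{\mathcal H}}{X}=\int_B^1\frac{z\,dB}{2-\epsilon z}<\int_0^1\frac{3\,dB}{w}=\ln4.$$
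The solution is thus global and $X$ has a nonzero limit. Then $z=O(b/R)$ is integrable in $\ln R$, which gives the decay of $b$ and $z$. The scaling $X\to cX$, $R\to c^{-3/2}R$ preserves the system and $\hat\gamma$, and one value of $c$ gives $X\to-1$. ∎

In particular $h-1$ and $n-1$ are $O(R^{-4})$, and $\phi'=X/(1+b)$ is smooth at the horizon. The limit $\hat\gamma\to\infty$ is $z=0$, $X=-1$, $B=R_{\mathcal H}^4/R^4$.

### 2.3. Ellipticity threshold and main result

For a perturbation $\psi$ of the scalar field, the principal part of (3) is $Z^{\mu\nu}\nabla_\mu\nabla_\nu\psi$, where [13]
$$Z^{\mu\nu}=2(\Theta g^{\mu\nu}-\phi^{\mu\nu})+\tfrac12aX^2g^{\mu\nu}-2aX\phi^\mu\phi^\nu. \tag{9}$$
On the static solution $\phi^\theta{}_\theta=nb/R$ and $h\Theta-\phi^{rr}=h'b/2+2hnb/R$. This gives
$$Z^{rr}=\frac{a|X|w}{2\mu},\qquad R^2Z^{\theta\theta}=\frac{aX^2\sigma}{2},\qquad \mu\equiv1-\frac{2z}{3},\qquad \sigma\equiv1-\frac{4w(1-\epsilon z)}{m}. \tag{10}$$
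Note that $mz=12\mu$.

**Proposition 2.** *On stationary functions, this operator is elliptic on all of $R\ge R_{\mathcal H}$ if and only if $\hat\gamma>2$. In that case $\sigma\ge1-2/\hat\gamma$ and $\mu\ge1/3$. If $\hat\gamma<2$, it is hyperbolic near the horizon and elliptic near infinity.*

*Proof.* One has $Z^{rr}>0$, $\sigma_{\mathcal H}=1-2/\hat\gamma$, and $\sigma\to1$ at infinity. Moreover
$$w\,D\ln(m/w)=3(1+B)-z(1+2B+9B^2).$$
Wherever $m>4w$, one has $z<1/(1+B)$, and the right-hand side exceeds $2\epsilon w/(1+B)\ge0$. So if $\hat\gamma>2$, then $m/w\ge2\hat\gamma$ and $z<1$ everywhere. ∎

Let $\eta(R)$ be a smooth cutoff equal to $1$ near the horizon and $0$ at large $R$. The time $t=v-\int(1-\eta)\,dr/h$ is regular on $\mathcal H$ and is the static time far away. Let $x^i$ be the Cartesian coordinates built from $(R,\theta,\varphi)$, and let $\chi=\partial_\varphi$.

**Theorem.** *There is a set $\mathcal N\subset(2,\infty)$, with only finitely many points in $[\gamma_0,\infty)$ for each $\gamma_0>2$, such that the following holds. Let $\hat\gamma\in(2,\infty)\setminus\mathcal N$ and let $N\ge3$ be an integer. Then the static black hole with coupling $\hat\gamma$ belongs to a smooth family, labelled by $|\Omega|<\Omega_0$, of $C^N$ solutions of (2)–(3) on $\mathbb R\times\{R\ge R_{\mathcal H}\}$ with these properties.*

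1. *The metric is stationary, axisymmetric and equatorially symmetric, and $\phi=t+\Psi(R,\theta)$.*
2. *The boundary $R=R_{\mathcal H}$ is the event horizon. It is a nondegenerate Killing horizon generated by $\ell=\xi+\Omega\chi$.*
3. *At infinity, $g_{00}+1$ and $g_{ij}-\delta_{ij}$ are $O(R^{-5/2})$, while $g_{0i}$ and $\partial_i\Psi$ are $O(R^{-3/2})$. The ADM and Komar masses vanish.*
4. *The angular momentum is*
$$J=\frac{\Omega}{6}\left(\int_{r_{\mathcal H}}^\infty\frac{dr}{R^4}\right)^{-1}+O(\Omega^2). \tag{11}$$
5. *For $\Omega\ne0$, the metric is not circular.*

In particular, every sufficiently large coupling is covered.

The coupling used in [4] is $\bar\gamma=ar_{\rm iso}$, where $r_{\rm iso}$ is the isotropic radius of the horizon. One has
$$\ln\frac{R_{\mathcal H}}{r_{\rm iso}}=\int_0^1\frac{\sqrt{w/\epsilon}-1}{2B(2-\epsilon z)}\,dB.$$
This lies between its values $\pi/(2\sqrt3)$ and $\ln4$ for $z=0$ and $z=3/2$, so $2.47\,\bar\gamma<\hat\gamma<32\,\bar\gamma$. The main case $\bar\gamma=1$ of [4] is therefore above the threshold, whereas the case $\bar\gamma=10^{-2}$ is of mixed type.

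## 3. Analytical setup

Throughout this section $\hat\gamma>2$. A ring marks background quantities where confusion is possible. All perturbations and sources are stationary, axisymmetric and equatorially symmetric. Indices $A$ refer to the sphere.

### 3.1. Ansätze and function spaces

The scalar field is $\phi=\mathring\phi+\psi$. The metric $g$ is obtained from $\mathring g+k$ by the substitution $d\varphi\to d\varphi-\Omega\eta\,dt$. The perturbation $k$ must satisfy the linear conditions
$$k_{vv}=k_{vA}=0\quad\text{on }\mathcal H. \tag{12}$$
They state that $\ell$ is normal to $\mathcal H$. No component of $k$ is set to zero elsewhere.

On $R\ge R_{\mathcal H}$, let $H^s_\delta$ be the Sobolev space with norm
$$\|u\|^2=\sum_{|I|\le s}\int R^{2\delta+2|I|-3}|\partial^Iu|^2\,d^3x.$$
The integer $s$ is taken large. Functions of weight $\delta$ are $O(R^{-\delta})$. Weights add under products and increase by one under differentiation.

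With $L_i$ the rotation generators, set
$$\mathcal D^s_\delta=\left\{u\in H^{s+1}_\delta:\ hu\in H^{s+2}_\delta,\ L_iL_ju\in H^s_\delta\right\}.$$
This algebra coincides with $H^{s+2}_\delta$ away from the horizon, and $\partial_i$ maps it into $\mathcal D^{s-1}_{\delta+1}$.

The unknowns $(k,\psi,\Xi)$, where the 1-form $\Xi$ is a gauge source and $k$ obeys (12), form a Hilbert space $\mathcal X$. The data $(f,f_\phi,c)$, where $f$ is a symmetric tensor and $c$ a 1-form, form a Hilbert space $\mathcal Y$. Their Cartesian components lie in the following spaces.

| Field | Exactly one time index | Other components |
|---|---|---|
| $k_{\mu\nu}$ | $\mathcal D^s_{3/2}$ | $\mathcal D^s_{5/2}$ |
| $\psi$ | | $H^{s+2}_{5/2}$ |
| $\Xi_\mu$ | $H^{s+1}_{9/2}$ | $H^{s+1}_{7/2}$ |
| $f_{\mu\nu}$, $f_\phi$ | $H^s_{7/2}$ | $H^s_{9/2}$ |
| $c_\mu$ | $\mathcal D^{s-1}_{5/2}$ | $\mathcal D^{s-1}_{7/2}$ |

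### 3.2. Equations in generalized harmonic gauge

Introduce the gauge 1-form
$$C_\nu=g_{\nu\rho}g^{\alpha\beta}\left(\Gamma^\rho_{\alpha\beta}-\mathring\Gamma^\rho_{\alpha\beta}\right)-2a\mathring\nabla^\mu\left(\psi\mathring\phi_\mu\mathring\phi_\nu\right)-\Xi_\nu. \tag{13}$$
The combination $\hat\Theta=\Theta+C_\mu\phi^\mu$ contains no derivative of $k$. To any data, associate
$$f^\sharp_{\mu\nu}=f_{\mu\nu}+\nabla_{(\mu}c_{\nu)}-a\,c_\rho\phi^\rho\left(\phi_\mu\phi_\nu-\tfrac12Xg_{\mu\nu}\right),\qquad f^\sharp_\phi=f_\phi-\tfrac12aX^2c_\rho\phi^\rho. \tag{14}$$
Define the map
$$\mathcal M(\Omega;k,\psi,\Xi)=(\hat E_{\mu\nu},\hat E_\phi,C)$$
by requiring that (14) sends it to $(E_{\mu\nu},E_\phi)$. In other words, $\hat E$ is obtained from (2)–(3) by subtracting $\nabla_{(\mu}C_{\nu)}$ from the Ricci tensor and replacing $a\Theta$ with $a\hat\Theta$. Every zero of $\mathcal M$ solves the field equations.

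The components of $\mathcal M$ are not independent. Let $\mathcal B$ be the linear operator, depending on $(g,\phi)$, that sends $(f,f_\phi,c)$ to the following pair:

- the left-hand side of (4) evaluated on $f^\sharp$, with time component in $H^{s-1}_{9/2}$ and space components in $H^{s-1}_{11/2}$;
- the 1-form $f^\sharp(\ell,\chi)\,d\varphi$ on the horizon sphere, in $H^{s-1/2}$.

**Lemma 3.** *Near the origin, $\mathcal M:\mathbb R\times\mathcal X\to\mathcal Y$ is smooth, $\mathcal B$ is bounded and depends continuously on the unknowns, and $\mathcal B\mathcal M=0$.*

*Proof.* Second derivatives of the metric enter $\hat E$ only through $g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}$. By (12), the vector $\nabla R$ is parallel to $\ell$ on $\mathcal H$. By Hardy's inequality, $\nabla R$ is then a multiple of $\ell$ plus $h$ times a vector of class $H^s$. Differentiation along $\ell$ acts algebraically on the Cartesian components of invariant tensors. Hence $g^{\alpha\beta}\partial_\alpha\partial_\beta$ maps $\mathcal D^s$ to $H^s$, and $\mathcal D^{s-1}$ to $H^{s-1}$. On bounded regions, all other terms are controlled by the algebra property.

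At infinity, call even the deviations of $g_{00}$ and $g_{ij}$ from their flat values, which have weight $5/2$. Call odd the quantities $g_{0i}$ and $\partial_i\Psi$, which have weight $3/2$. Every nonlinear term of $\hat E$ has weight at least $5$, except those of the form $a\cdot\text{odd}\cdot\partial\,\text{odd}$, which have weight $4$. By invariance under $(t,\phi,a)\to-(t,\phi,a)$, the latter occur only in $\hat E_{0i}$.

The linear terms are Laplacians, derivatives of $\Xi$, the term $a\partial_ig_{00}$ in $\hat E_{0i}$, and $a\hat\Theta\simeq a(\Delta\Psi+\Xi_0)$. They all have the weights required by the table. The same count applies to $C$ and to $\mathcal B$.

Finally, the first component of $\mathcal B\mathcal M$ vanishes by (4). On a Killing horizon with surface gravity $\kappa$, one has [19]
$$R_{\mu\nu}\ell^\mu\ell^\nu=0,\qquad R_{\mu A}\ell^\mu=-\partial_A\kappa. \tag{15}$$
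Axisymmetry then gives $E(\ell,\chi)=0$ on $\mathcal H$. ∎

Let $\mathcal M'$ be the differential of $\mathcal M$ at the origin with respect to $(k,\psi,\Xi)$, and let $\mathcal B_0$ be the background value of $\mathcal B$. Lemma 3 gives $\operatorname{ran}\mathcal M'\subset\ker\mathcal B_0$. The main task is to prove equality.

### 3.3. Boundary conditions and Fredholm property

The first component of $\mathcal B_0$ acts on $c$ through
$$(Qc)_\nu=\tfrac12\Box c_\nu+\tfrac12R_\nu{}^\mu c_\mu-a\nabla^\mu(c_\rho\phi^\rho\phi_\mu\phi_\nu)+a\phi_\nu\phi^\alpha\phi^\beta\nabla_\alpha c_\beta.$$
Consider also the following auxiliary operator, in which $\Xi=0$ and (12) is *not* imposed:
$$\mathcal L(k,\psi)=\left(\delta\hat E_{\mu\nu},\ \delta\hat E_\phi,\ a\left(\delta\hat\Theta+\tfrac12X'k_{vv}\right)\big|_{\mathcal H}\right).$$
Its last entry lies in $H^{s-1/2}(S^2)$.

**Lemma 4.** *For all large $s$, the operators $Q$ and $\mathcal L$ are Fredholm, and $\mathcal B_0$ has closed range.*

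*Proof.* Following [14], write
$$k_{\mu\nu}=\tilde k_{\mu\nu}+a\psi\left(2\phi_\mu\phi_\nu-Xg_{\mu\nu}\right).$$
Then $\delta C$ is the divergence of the trace reverse of $\tilde k$. The second derivatives of $\psi$ in $\delta R_{\mu\nu}$ are
$$a\left(2\phi^\rho\phi_{(\mu}\nabla_{\nu)}\nabla_\rho\psi-\phi_\mu\phi_\nu\Box\psi+\tfrac12Xg_{\mu\nu}\Box\psi\right),$$
and they cancel those of the matter terms in (2). Up to terms of order at most one,
$$\delta\hat E_{\mu\nu}=-\tfrac12\Box\tilde k_{\mu\nu},\qquad \delta\hat E_\phi=Z^{\mu\nu}\nabla_\mu\nabla_\nu\psi.$$

It suffices to invert $\mathcal L$ modulo compact operators in three overlapping regions. The local inverses can be patched with radial cutoffs, because the commutators are of first order and compactly supported away from $\mathcal H$, hence compact.

*Away from the horizon and from infinity,* the system is elliptic by Proposition 2.

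*Near the horizon,* the operator acting on $\tilde k$ is covered by Appendix A, and the contribution of $\psi$ to $\delta\hat E_{\mu\nu}$ is compact. The boundary operator is $aR^{-2}\Delta_{S^2}\psi$, plus first derivatives of $\psi$ and undifferentiated $\tilde k$. Modulo compact terms it therefore prescribes $\psi$ on $\mathcal H$. The scalar equation is elliptic up to the boundary, so its Dirichlet problem is Fredholm. The system is thus triangular with Fredholm diagonal entries.

*Near infinity,* the limiting operator is again triangular. It consists of
$$-\tfrac12\Delta\tilde k_{00},\qquad -\tfrac12\Delta\tilde k_{ij},\qquad \tfrac a2\Delta\psi,\qquad -\tfrac12\Delta\tilde k_{0i}+\tfrac a2\partial_i(\tilde k_{00}+a\psi).$$
The Laplacian $H^{s+2}_\delta(\mathbb R^3)\to H^s_{\delta+2}(\mathbb R^3)$ is Fredholm for non-integer $\delta$ [18]. By the count of Lemma 3, all other terms have strictly larger weight than required, so their norm is small on a far enough region.

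The operator $Q$ is treated like the one acting on $\tilde k$, and its limit at infinity is $\frac12\Delta$. The operators $Q$ and $\mathcal L$ commute with $O(3)$, so they remain Fredholm on symmetric fields.

The second component of $\mathcal B_0$ is simply $f_{v\varphi}\,d\varphi$, which can be prescribed freely. The first can then be adjusted with $c$, up to finitely many conditions. The range of $\mathcal B_0$ has finite codimension, and is therefore closed. ∎

**Lemma 5.** *The range of $\mathcal M'$ has finite codimension in $\ker\mathcal B_0$. In particular it is closed.*

*Proof.* Let $(f,f_\phi,c)\in\ker\mathcal B_0$. After imposing finitely many linear conditions on these data, one can solve
$$\mathcal L(k,\psi)=\left(f,\ f_\phi,\ (f_{vv}+\nabla_vc_v)|_{\mathcal H}\right).$$
The linearization of (4) gives $Q(\delta C-c)=0$. Finitely many further conditions then ensure $\delta C=c$, hence $\delta E=f^\sharp$. It remains to obtain (12).

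Since $\Theta=0$ on $\mathcal H$, the $(vv)$ equation and the boundary condition give $\delta R_{vv}=\frac12aX'k_{vv}$ there. On the other hand, linearizing the Killing identity $R_{vv}=-\frac12\Box g_{vv}+\nabla_\mu\xi_\nu\nabla^\mu\xi^\nu$ gives, on $\mathcal H$,
$$\delta R_{vv}=R_{vr}k_{vv}-\tfrac12\operatorname{div}\vartheta,\qquad \vartheta_A\equiv h'k_{vA}+\partial_Ak_{vv}.$$
Here the divergence is that of the horizon sphere, and $R_{vr}=-\frac12(h''+2nh'/R)=\frac12aX'$ by (2). The axisymmetric 1-form $\vartheta$ is thus divergence-free, so $\vartheta_\theta=0$.

The equation $\delta E_{v\varphi}=f^\sharp_{v\varphi}=0$ on $\mathcal H$ is the $r$ component of (16) below. It reads $\partial_\theta(\sin^3\theta\,\partial_\theta\mathcal A_v)=0$, where $\mathcal A_v=k_{v\varphi}/(R\sin\theta)^2$. Hence $\mathcal A_v$ is constant on $\mathcal H$, and one more linear condition makes $\vartheta=0$.

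Elements of $\mathcal D^s$ have traces in $H^{s+3/2}$. Since $\partial_Ak_{vv}=-h'k_{vA}$, the trace of $k_{vv}/h'$ actually lies in $H^{s+5/2}$. Extend it to a compactly supported function $\varrho\in H^{s+3}$. The gauge transformation along $\varrho\,\partial_r$ adds $-h'\varrho$ to $k_{vv}$ and $\partial_A\varrho$ to $k_{vA}$ on $\mathcal H$, which yields (12). It preserves $\delta E$. It changes $\delta C$ by a compactly supported term of class $H^{s+1}$, which is absorbed into $\Xi$. ∎

### 3.4. Reduction to multipoles

Call a source $f^\sharp$ *admissible* if it meets four conditions: it is smooth up to $\mathcal H$ and vanishes at large $R$; it consists of a single multipole; it satisfies the linearization of (4); and $f^\sharp_{v\varphi}=0$ on $\mathcal H$.

**Lemma 6.** *Suppose that, for each admissible source, the equations $\delta E=f^\sharp$ have a smooth solution that obeys (12) and satisfies, at large $R$,*
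$$\psi=0,\qquad k_{0i}=O(R^{-2}),\qquad k_{00},\,k_{ij}=O(R^{-3}),$$
*with the corresponding decay of derivatives. Then $\operatorname{ran}\mathcal M'=\ker\mathcal B_0$.*

*Proof.* Take first a smooth, compactly supported element of $\ker\mathcal B_0$ with a single multipole. Solve $\delta E=f^\sharp$, and choose $\Xi$ so that $\delta C=c$. Then $\Xi_i=O(R^{-4})$. The $(00)$ equation gives $\delta\Theta=O(R^{-5})$. At large $R$ one has $\delta\Theta=-\Xi_\mu\phi^\mu-k^{\mu\nu}\phi_{\mu\nu}$, so $\Xi_0=O(R^{-5})$. Thus $(k,\psi,\Xi)\in\mathcal X$.

By Lemma 5, it remains to show that such elements span a dense subspace of $\ker\mathcal B_0$. This kernel is the Hilbert sum of its multipoles, so fix one. Approximate an element by smooth, compactly supported data. The resulting error in (4) is small, smooth and compactly supported.

To remove the error, add to $\bar f$ a tensor whose only nonzero contravariant components in the coordinates $(t,R,\theta,\varphi)$ are $\bar f^{R\nu}=\bar f^{\nu R}$. Add the corresponding $f_{\alpha\beta}\phi^\alpha\phi^\beta$ to $f_\phi$. Then (4) is a regular first-order system of ordinary differential equations for $\bar f^{R\nu}$, to be integrated inwards from zero.

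Its homogeneous solutions behave as $R^{-2}$ or $R^{-3}$ in an orthonormal frame. They decay more slowly than the weights $7/2$ and $9/2$, so the integration is bounded by Hardy's inequality. The correction is therefore small, smooth and compactly supported.

The horizon condition is a single continuous linear condition on each multipole, and imposing it preserves density. ∎

## 4. Black hole solutions

The hypothesis of Lemma 6 is now checked. By equatorial symmetry, the polar multipoles have even $l$ and the axial ones have odd $l$. Set $L=l(l+1)$ and $\lambda=L-2$.

### 4.1. Spherical and axial perturbations

For $l=0$, keep $R$ as radial coordinate and linearize (6), with sources, in the unknowns $(h,n,X)$. The first two equations determine $D\delta h$ and $\delta n$. In the third, the coefficient of $\delta X'$ is then
$$\frac{4}{nRw^2}+\frac{a|X|}{2b}>0.$$
The system is regular up to the horizon and can be integrated inwards from zero. A quadrature gives $\psi$, and (4) gives the remaining equations. A compactly supported radial gauge transformation enforces (12).

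An axial perturbation replaces $d\varphi$ with $d\varphi+\mathcal A$, where $\mathcal A$ is a 1-form in $(v,r,\theta)$. The matter terms drop out of the corresponding components $E^\mu{}_\varphi$, and
$$\delta E^\mu{}_\varphi\ \propto\ \partial_\nu\left[R^4\sin^3\theta\,(d\mathcal A)^{\nu\mu}\right]. \tag{16}$$
Take $\mathcal A=(\alpha\,dv+\tilde\alpha\,dr)\,dP_l/d\cos\theta$. The $r$ and $v$ components become
$$\lambda(\alpha+h\tilde\alpha)=f_1,\qquad (R^4\alpha')'+\lambda R^2\tilde\alpha=f_2, \tag{17}$$
and the $\theta$ component follows from (4). The source $f_1$ vanishes on $\mathcal H$ by admissibility. For $l=1$, identity (4) forces $f_1=0$, and one chooses $\tilde\alpha=-\alpha/h$.

In all cases one must solve
$$(R^4\alpha')'-\lambda R^2\alpha/h=f_2-R^2f_1/h,\qquad \alpha|_{\mathcal H}=0,$$
where the right-hand side is smooth. At the horizon the exponents are $0$ and $1$, so there is a smooth local solution for any value of $\alpha'|_{\mathcal H}$. At infinity the decaying homogeneous solution is $O(R^{-l-2})$. By the maximum principle it is independent of the homogeneous solution vanishing on $\mathcal H$. The two ends can therefore be matched.

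At large $R$, the 1-form $\mathcal A$ has only a $dt$ component, so the decay required in Lemma 6 holds.

### 4.2. Polar perturbations

For $l\ge2$, Appendix B reduces the linearized equations to a system for four radial functions $(e,\omega,\Gamma,S)$. With $W=\epsilon\omega$, it reads
$$\begin{aligned}
De&=2\omega-6\mu\Gamma/w,\\
DW&=\tfrac12\lambda we+3\mu S+2\nu W-(1+B)De,\\
D\Gamma&=\left[2\nu-3\mu(1+B)/w\right]\Gamma-\sigma S+(1+B)\omega,\\
\frac w\mu\left[DS+2(1+Bz)S\right]&=-3(1+B)S+2(1-3B)W+\tfrac12\lambda w(1+B)e-(Lw-6\epsilon)\Gamma.
\end{aligned} \tag{18}$$
Appendix B also establishes three facts.

- Admissible sources add smooth, compactly supported terms to (18).
- Smooth local solutions at the horizon are freely parametrized by the values of $(e,\Gamma,S)$ there. Those with $S|_{\mathcal H}=0$ give smooth perturbations obeying (12), and are called *regular*.
- The homogeneous solutions that are $O(R^{-l-2})$ form a two-dimensional space. They give perturbations with the decay required in Lemma 6, and are called *decaying*.

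Both ends provide two free parameters. They can be matched for every source as soon as no nonzero homogeneous solution is both regular and decaying. Let $\mathcal N$ be the set of couplings $\hat\gamma>2$ for which such a solution exists for some $l\ge2$.

**Lemma 7.** *For every $\gamma_0>2$, the set $\mathcal N\cap[\gamma_0,\infty)$ is finite.*

*Proof.* In the first two steps, a function is built that increases along solutions, is nonnegative at the horizon and vanishes at infinity.

*Large multipoles.* Let $\Phi=\Gamma-\frac12(1+B)e$. Then (18) gives
$$D\Phi=\nu(2\Phi+e)-\sigma S,\qquad DS=-\lambda\mu\Phi+O(|e|+|\Phi|+|S|+|W|).$$
Consequently $\mathcal E_1=eW+e^2-\Phi S$ satisfies
$$D\mathcal E_1\ge2W^2+\sigma S^2+\lambda\left(\tfrac12we^2+\mu\Phi^2\right)-c_0(|e|+|\Phi|)(|e|+|\Phi|+|S|+|W|),$$
where $c_0$ does not depend on $l$ or on $\hat\gamma>2$. By Proposition 2, the right-hand side is positive definite for $\hat\gamma\ge\gamma_0$ and $l\ge l_0(\gamma_0)$. A regular decaying solution has $\mathcal E_1=e^2\ge0$ on $\mathcal H$ and $\mathcal E_1\to0$ at infinity. It must therefore vanish.

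*Infinite coupling, all multipoles.* Set $z=0$, so that $\mu=\sigma=1$ and $DB=-4B$. With $y=\Gamma/B$ and $\beta=(S-W)/B$, the system becomes
$$\begin{aligned}
De&=2\omega-6By/w,\\
DW&=\tfrac12\lambda we+3B\beta-(3+B)\omega+6B(1+B)y/w,\\
Dy&=2\omega-\beta-3(1+B)y/w,\\
wD\beta&=-(4+6B)\beta-\lambda w(e+y)-2(1+9B)y+2(9B-1)\omega.
\end{aligned}$$
Define
$$\mathcal E_2=\frac1B\left[eW+\epsilon e^2+By^2-\frac w4(y-e)\beta\right]. \tag{19}$$
Differentiation gives
$$\begin{aligned}
B\,D\mathcal E_2={}&2\epsilon\omega^2+\frac{\epsilon\omega}{2}\left(9e+\frac{1-9B}{w}y\right)+\frac w4\beta^2+\frac\beta4\left[6Be+(3-5B)y\right]\\
&+\frac{\lambda w}{4}(e^2+y^2)+4e^2+\frac{(1+15B^2)y^2+(9B^2-24B-1)ey}{2w}.
\end{aligned}$$
Complete the squares in $\omega$ and $\beta$, and use $\lambda\ge4$. What remains is at least $c_1e^2+c_2y^2+c_3ey$. For $0\le B\le1$,
$$\begin{aligned}
c_1&=w+4-\frac{81\epsilon}{32}-\frac{9B^2}{4w}\ \ge\ \frac{3w}{2},\\
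c_2&=w+\frac{95B^2+30B-1}{16w}-\frac{\epsilon(1-9B)^2}{32w^2}\ \ge\ \frac{13w}{16},\\
|c_3|&=\frac{17+138B-51B^2}{16w}\ \le\ \frac{23w}{16}.
\end{aligned}$$
These bounds use $B/w\le1/4$, $|1-9B|\le2w$ and $17+138B\le23w^2$ respectively. Since $c_3^2<4c_1c_2$, the form $D\mathcal E_2$ is positive definite outside the horizon.

A regular solution has $\mathcal E_2=y^2\ge0$ on $\mathcal H$. For a decaying solution with $z=0$, the functions $e$, $\omega$, $y$ and $\beta$ are all $O(R^{-l-2})$ by Appendix B. Thus $\mathcal E_2=O(R^{-2l})\to0$, and a regular decaying solution vanishes.

*Analytic continuation.* Use the parameter $z_{\mathcal H}=3/(2+2\hat\gamma)\in[0,1/2)$ and the variable $x=R_{\mathcal H}/R$. From (7)–(8),
$$D\ln z=-\mu\left[3-(1+2B)z+9B\nu/w\right].$$
Therefore $b/x^2$ and $z/x^3$ obey a regular analytic system on $0\le x\le1$. They are analytic in $(x,z_{\mathcal H})$, including at $z_{\mathcal H}=0$.

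The coefficients of (18) are analytic functions of $(B,z)$. Both ends are regular singular points whose exponents do not depend on $z_{\mathcal H}$. For each $l$, the determinant of two regular and two decaying basis solutions is thus analytic in $z_{\mathcal H}$.

By the second step, this determinant is nonzero at $z_{\mathcal H}=0$. It has finitely many zeros in any compact subinterval of $[0,1/2)$. By the first step, only finitely many $l$ need to be considered. ∎

### 4.3. Rotating black holes

Let $\hat\gamma\in(2,\infty)\setminus\mathcal N$, and take $s\ge N+1$ large enough for Lemma 4. Sections 4.1 and 4.2 together with Lemma 6 give $\operatorname{ran}\mathcal M'=\ker\mathcal B_0$.

Let $\Pi$ be the orthogonal projection of $\mathcal Y$ onto this subspace. The operator $\Pi\mathcal M'$ is an isomorphism from $(\ker\mathcal M')^\perp$ onto $\ker\mathcal B_0$. The implicit function theorem then provides a smooth curve $\Omega\mapsto(k,\psi,\Xi)$ through the origin on which $\Pi\mathcal M=0$.

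Along this curve $\mathcal M$ is orthogonal to $\ker\mathcal B_0$. Since $\mathcal B_0$ has closed range and $\mathcal B\mathcal M=0$,
$$\|\mathcal M\|\le\text{const}\,\|\mathcal B_0\mathcal M\|=\text{const}\,\|(\mathcal B_0-\mathcal B)\mathcal M\|\le\tfrac12\|\mathcal M\|$$
for small $\Omega$. Hence $\mathcal M=0$, and all the field equations hold.

Property 1 and the decay in property 3 are built into $\mathcal X$. By (12), $\mathcal H$ is a future Killing horizon of $\ell$, and its surface gravity is positive by continuity.

The ratio $g^{RR}/h$ is uniformly close to $n^2$, so every surface $R=\text{const}>R_{\mathcal H}$ is timelike. Signals can therefore reach infinity from any point outside $\mathcal H$, and from no point of $\mathcal H$. This proves property 2. The remaining statements are proved in the next section.

## 5. Physical properties

### 5.1. Mass

With the decay in property 3, the integrands of the ADM and Komar masses are $O(R^{-7/2})$. Both masses vanish.

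This is not an artefact of the function spaces. Consider any stationary solution, axisymmetric or not, for which $\partial_i\Psi$ and the deviation from the flat metric are $O(R^{-1})$, with derivatives $O(R^{-2})$. In the notation of Appendix B, the left-hand side of the exact equation (B1) has no flux through a sphere, by Stokes' theorem. Its right-hand side is $-a\,\partial_jh+O(R^{-3})$, where $h=-g_{00}$. The flux of $\partial_jh$ at infinity, which is proportional to the Komar mass, must vanish. This accounts for the numerical observations of [4, 6].

### 5.2. Angular momentum

By (2), $R^\mu{}_\nu\chi^\nu$ is parallel to $\chi^\mu$. The Komar angular momentum is thus the same on all coordinate spheres, and it is a smooth function of $\Omega$.

To first order it equals $R^4\alpha'/6$, where $\alpha$ is the $l=1$ axial amplitude. This amplitude satisfies $(R^4\alpha')'=0$, equals $-\Omega$ on $\mathcal H$ and vanishes at infinity. This gives (11). In particular $J\ne0$ for small $\Omega\ne0$.

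### 5.3. Surface gravity

Consider any solution, at any rotation rate, with a Killing horizon whose generator satisfies $\ell^\mu\phi_\mu=1$ throughout spacetime. Contract (2) with $\ell$ and use (15). This gives first $\Theta=0$ on the horizon, and then $\partial_A\kappa=-\frac12a\,\partial_AX$. In the original normalization of the scalar field,
$$\kappa+\frac{\gamma q}{2\zeta}(\partial\phi)^2=\text{const}\quad\text{on }\mathcal H. \tag{20}$$
The variation of $\kappa$ found numerically in [6] must therefore be compensated exactly by that of the kinetic term. Relation (20) holds at finite coupling, in contrast with the perturbative treatment of the zeroth law in [20].

### 5.4. Non-circularity

Suppose that one of the solutions of the theorem is circular. It is shown here that $J=0$, which proves property 5.

Let $V^\perp$ be the part of $d\phi$ orthogonal to $\xi$ and $\chi$. In coordinates adapted to circularity, $V^\perp$ is the differential of the time-independent part of $\phi$, so it is closed. Circularity also implies that $R_{\mu\nu}\xi^\nu$ lies in the span of $\xi_\mu$ and $\chi_\mu$ (see [4]). By (2),
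$$dX=2\Theta V^\perp,\qquad\text{hence}\qquad d\Theta\wedge V^\perp=0. \tag{21}$$

Since $C=0$, the function $\Theta=\hat\Theta$ has weight $9/2$. The 1-form $V$ of Appendix B has weight $3/2$, so $dX$ has weight $6$ by (21). Equation (B1) and $\Theta=h\operatorname{div}V$ then show that the flat Laplacian of $V_i$ has weight $11/2$. By the expansion theorem for the Laplacian [18], $V_i$ is a sum of harmonic terms of degrees $-2$ and $-3$ and of a remainder of weight $7/2$.

The leading term has the form $M_{ij}\partial_j(1/R)$. It is divergence-free, so the symmetric part of $M$ is a multiple of the identity. By axisymmetry,
$$V=\frac{d_\Omega}{R^2}\,dR-\frac{2J\sin^2\theta}{R}\,d\varphi+O(R^{-3}),$$
where the error refers to Cartesian components.

The constant $4\pi d_\Omega$ is the flux of $V$ through a fixed large sphere plus the integral of $\operatorname{div}V$ outside it. This expression is continuous in $\Omega$, so $d_\Omega$ is close to $d_0>0$.

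One has $\phi_{ij}=\partial_{(i}V_{j)}+o(R^{-3})$ and $\phi_{0\mu}=o(R^{-3})$. The scalar equation (3) now gives
$$a\Theta=\frac{12\,d_\Omega^2+36J^2\sin^2\theta}{R^6}+o(R^{-6}).$$
By (21), $\Theta$ is constant along the meridional curves annihilated by $V^\perp$. Since $d_\Omega\ne0$, these curves satisfy $d\ln R/d\theta=O(1/R)$ far away, and they join the axis to the equator. Comparing $\Theta$ at their two ends forces $J=0$. This completes the proof of the theorem. ∎

## 6. Conclusions

Rotating, asymptotically flat black holes with time-dependent scalar hair have been shown to exist as solutions of the full cubic Galileon equations. They are massless and non-circular, and their surface gravity obeys (20) in place of the zeroth law.

The theorem gives no estimate of $\Omega_0$, and it does not decide whether $\mathcal N$ is empty. It does not cover $\hat\gamma\le2$. For $\hat\gamma<2$ the stationary scalar equation changes type outside the horizon, which should be kept in mind when elliptic solvers are used at weak coupling.

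No stability is claimed. In fact, the effective metric (9) tends to $\frac a2\operatorname{diag}(3,1,1,1)$ at infinity, which signals a gradient instability of the asymptotic vacuum. It would thus be interesting to adapt the horizon analysis of section 3 to the asymptotically de Sitter solutions of [3].

## Appendix A. The degenerate operator at the horizon

Near $\mathcal H$, define a coordinate $x$ by $\arccos(-x)=\int_{r_{\mathcal H}}^rdr/(R\sqrt h)$. Then $1+x$ is a smooth defining function of the horizon. On stationary tensors, $R^2\Box$ differs by terms of order at most one from
$$P_0=\partial_x(1-x^2)\partial_x-A,\qquad A=1-\Delta_{S^2}.$$
Extend the lower-order coefficients smoothly to $[-1,1]\times S^2$, and define $\mathcal D^s$ there with $1-x^2$ in place of $h$.

**Lemma A.** *Let $P=P_0+M\partial_x+P_1$, where $P_1$ contains only angular derivatives of order at most one and all coefficients are smooth matrices. If $3\sup|M|<\sqrt{4s+1}$, then $P:\mathcal D^s\to H^s$ is Fredholm.*

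*Proof.* Let $P_0u=f$, where $u$ is a polynomial in $x$ times a spherical harmonic, so that $A\ge1$ is a number. Write $u_j=\partial_x^ju$ and $f_j=\partial_x^jf$. Then
$$(1-x^2)u_{j+2}-2(j+1)xu_{j+1}-(j^2+j+A)u_j=f_j.$$
Multiplying by $-u_j$ and integrating gives
$$\int(1-x^2)u_{j+1}^2+j\left[u_j(1)^2+u_j(-1)^2\right]+(j^2+A)\|u_j\|^2=-\int f_ju_j,$$
so $(j^2+A)\|u_j\|\le\|f_j\|$ in $L^2$. Multiplying instead by $-xu_{j+1}$ gives
$$\tfrac12\|u_{j+1}\|^2+\left(2j+\tfrac12\right)\|xu_{j+1}\|^2\le3\|f_j\|\,\|xu_{j+1}\|.$$
Hence
$$\|u_{j+1}\|\le\frac{3\|f_j\|}{\sqrt{4j+1}}. \tag{A1}$$

These bounds control $Au$ and $\partial_xu$ in $H^s$, and the equation controls $(1-x^2)\partial_x^2u$. Products of Legendre polynomials and harmonics are eigenfunctions of $P_0$ and span a dense subspace of $H^s$, so $P_0:\mathcal D^s\to H^s$ is onto. It is injective by the first identity with $j=0$.

The inclusion $\mathcal D^s\to H^s$ is compact. So is each $L_i:\mathcal D^s\to H^s$, because $\|L_iu\|_{H^s}^2\le\text{const}\,\|u\|_{H^s}\|Au\|_{H^s}$. Among the derivatives of $(P-P_0)u$ of order at most $s$, only $M\partial_x^{s+1}u$ is not bounded by these compact terms. By (A1),
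$$\|(P-P_0)u\|_{H^s}\le\frac{3\sup|M|}{\sqrt{4s+1}}\,\|P_0u\|_{H^s}+\text{compact terms}.$$
Every operator on the segment from $P_0$ to $P$ therefore has finite-dimensional kernel and closed range. The index is constant along the segment, and equal to zero. ∎

## Appendix B. Polar perturbation equations

**Reduction along $\xi$.** Where $\xi$ is timelike, write any stationary configuration as
$$ds^2=-h(dt+A_idx^i)^2+h^{-1}\hat g_{ij}dx^idx^j,\qquad h=e^{2U},\qquad V=d\Psi-A,\qquad \mathcal F=dV.$$
With respect to $\hat g$, one has $X=-1/h+h|V|^2$ and $\Theta=h\operatorname{div}V$. The Lagrangian is
$$\hat R-2|dU|^2+\tfrac14h^2\mathcal F_{ij}\mathcal F^{ij}+aX\operatorname{div}V.$$
With $p=a\Theta$, its equations are
$$\hat\nabla^i(h^2\mathcal F_{ij})=2pV_j-a\,\partial_jX, \tag{B1}$$
$$\hat G_{ij}=2\partial_iU\partial_jU-\hat g_{ij}|dU|^2+aV_{(i}\partial_{j)}X-\tfrac a2\hat g_{ij}V^k\partial_kX-pV_iV_j+O(\mathcal F^2), \tag{B2}$$
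$$\hat\Delta U=-\frac{p\,(1+h^2|V|^2)}{2h^2}+O(\mathcal F^2). \tag{B3}$$

In static time, the background metric $\hat g$ is $dr^2$ plus a round sphere of radius $\rho=R\sqrt h$. The background 1-form $V$ has only a radial component, also written $V=b/h$. One has $aX'=2pV$ and
$$DU=\frac{2B}{\epsilon},\qquad D\ln\rho=\frac{1+B}{\epsilon},\qquad D\ln V=\epsilon z-\frac{2(1+B)}{\epsilon}.$$

**Linearized equations.** Let $Y=P_l(\cos\theta)$ and use the Regge–Wheeler gauge. The trace-free angular equation fixes algebraically the trace of $k$ in the $(v,r)$ plane. The corresponding source is removed by a smooth perturbation proportional to the background metric of that plane, which respects (12).

The remaining perturbation is
$$\delta U=uY,\qquad \delta\ln\rho=KY,\qquad \psi=\varpi Y,\qquad \delta A=h^{-2}FY\,dr.$$
Omitting the factor $Y$,
$$\delta X=2b\left(\varpi'-F/h^2\right)+2(1+B)u/h. \tag{B4}$$
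The Gauss–Codazzi relations give $\delta\hat G_{rA}=-K'\partial_AY$ and $\delta\hat G_{rr}=(2\rho'K'/\rho-\lambda K/\rho^2)Y$. The left-hand side of (B1) has angular component $F'\partial_AY$ and radial component $LFY/\rho^2$. Combining (B1) with the $(rA)$ and $(rr)$ components of (B2) yields
$$K'+2U'u+pV\varpi-\tfrac12VF'=0, \tag{B5}$$
$$2\rho\rho'K'-2\rho^2U'u'-\lambda K+\tfrac12LVF=0, \tag{B6}$$
$$F'-2p\varpi+a\,\delta X=0, \tag{B7}$$
$$(1+B)u'-2BK'+\frac{2n}{R}\left(\frac{\delta X}{X}+2u\right)+\frac{L}{R^2}\left(b\varpi+\frac{F}{2a}\right)=0. \tag{B8}$$

Let $\tau=\partial_r-\phi'\partial_v$ in ingoing coordinates. Up to smooth nonvanishing factors, (B5)–(B8) are the components of $\delta\bar E$ along $(\tau,\partial_A)$, $(\tau,\nabla r)$, $(\xi,\partial_A)$ and $(\xi,\nabla r)$. Their sources are therefore smooth at $\mathcal H$.

The other equations follow from (4), applied to the residual $\delta E-f^\sharp$. The angular component of (4) removes the angular trace of the trace-reversed residual, which is then a multiple of $\xi_\mu\xi_\nu$. The $v$ component gives the conservation of the scalar current. The $r$ component removes the multiple of $\xi_\mu\xi_\nu$, because $h'\neq0$.

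**First-order system.** Define
$$\Sigma=\tfrac12VF,\quad S=\epsilon\Sigma,\quad e=K-\Sigma,\quad W=(1+B)\Sigma-2Bu,\quad \Gamma=\frac{2B}{wnR}\left(b\varpi+\frac{F}{2a}\right).$$
The background equations imply
$$\frac RnpV\varpi=\frac{6\mu\Gamma}{w}-zS,\qquad \frac{BF}{awnR}=\frac{2wS}{m},\qquad D\ln(wn)=-2Bz-\frac{6B\mu}{w},\qquad w+2\nu=-3\mu\epsilon.$$

Equation (B5) is then the first line of (18). Equation (B6) reads
$$(1+B)DK-2BDu=\tfrac12w(\lambda e-2\Sigma),$$
and differentiating $W=(1+B)(K-e)-2Bu$ gives the second line. Equations (B4) and (B7) give
$$\left(b\varpi+\frac{F}{2a}\right)'=(b'+\Theta)\varpi+\frac{2\Sigma-(1+B)u}{h},$$
which is the third line.

Finally, (B5) and (B7) give
$$\frac{mB}{2w}\frac{\delta X}{X}=\epsilon DK+4Bu=DS+2(1+Bz)S-\frac{6\mu\epsilon\Gamma}{w}.$$
Eliminating $Du$ and $\delta X$ from (B8) leaves
$$\frac w\mu(\epsilon DK+4Bu)+4B(1-3B)u-\tfrac12w(1+B)(\lambda e-2\Sigma)+Lw\Gamma=0,$$
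which is the fourth line.

These combinations of (B5)–(B8) are invertible outside the horizon, and their coefficients are smooth up to it. Smooth sources thus remain smooth in (18).

**Behaviour at the horizon.** Only the equation for $\omega$ is singular there. Since $D\epsilon=4$ on $\mathcal H$, its leading part is $\epsilon D\omega+8\omega$, and the exponents of the system are $(0,0,0,-2)$. For smooth sources, there is then a unique smooth local solution for each choice of $(e,\Gamma,S)$ on $\mathcal H$.

In ingoing coordinates, the metric perturbation is
$$k=Y\left[-2hu\,dv^2-4\left(\frac\Sigma b-u\right)\left(dv\,dr-\frac{dr^2}{h}\right)+2(K-u)R^2(d\theta^2+\sin^2\theta\,d\varphi^2)\right],$$
where
$$\epsilon u=\frac{(1+B)S-\epsilon^2\omega}{2B},\qquad \frac\Sigma b-u=\frac{\epsilon}{2B}\left[\omega-\frac{S}{(1+b)^2}\right],\qquad K-u=e-\frac{S-W}{2B}.$$
Since $h=\epsilon/|X|$, the tensor $k$ is smooth. So are $F=2S/(b|X|)$ and $\varpi$. Condition (12) is equivalent to $S|_{\mathcal H}=0$.

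**Behaviour at infinity.** Up to coefficients of order $B+z$, the system (18) is
$$De=2\omega-6\Gamma,\qquad D\omega=\tfrac12\lambda e-3\omega+3(S-W)+6\Gamma,$$
$$D\Gamma=-7\Gamma-(S-W),\qquad D(S-W)=-8(S-W)-L\Gamma.$$
In the variables $\left(e,\omega,R^2\Gamma,R^2(S-W)\right)$, the full system has a regular singular point at $1/R=0$. The associated powers of $R$ are $l-1$, $l-5$, $-l-2$ and $-l-6$. For $l\ge2$, the solutions that are $O(R^{-l-2})$ in these variables form a two-dimensional space. These are the decaying solutions of section 4.2.

The last two equations have homogeneous powers $l-7$ and $-l-8$. Inserting a decaying solution into them shows that $\Gamma$ and $S-W$ are $O(R^{-l-5})$. When $z=0$ they are $O(R^{-l-6})$.

It follows that $u=O(R^{-l-1})$, $K=O(R^{-l-2})$, $F=O(R^{-l})$ and $\varpi=O(R^{2-l})$. Equation (B3) then gives $\delta p=O(R^{-l-3})$. Linearizing $p=ah\operatorname{div}V$ gives
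$$R^{-2}(R^2\varpi')'-L\varpi/R^2=O(R^{-l-1}),$$
which improves the last bound to $\varpi=O(R^{1-l})$. The equations give the corresponding bounds on derivatives.

A gauge transformation along $-\varpi Y\xi$, cut off at small $R$, sets $\psi=0$ far away. It leaves $k_{0i}=O(R^{-l})$ and $k_{00},k_{ij}=O(R^{-l-1})$, as required in Lemma 6.

## References

[1] Hui L and Nicolis A 2013 *Phys. Rev. Lett.* **110** 241104 (arXiv:1202.1296)

[2] Babichev E and Charmousis C 2014 *JHEP* **08** 106 (arXiv:1312.3204)

[3] Babichev E, Charmousis C, Lehébel A and Moskalets T 2016 *JCAP* **09** 011 (arXiv:1605.07438)

[4] Van Aelst K, Gourgoulhon E, Grandclément P and Charmousis C 2020 *Class. Quantum Grav.* **37** 035007 (arXiv:1910.08451)

[5] Van Aelst K, Gourgoulhon E and Vincent F H 2021 Equatorial orbits and imaging of hairy cubic Galileon black holes (arXiv:2103.01827)

[6] Grandclément P 2023 Fully consistent rotating black holes in the cubic Galileon theory (arXiv:2308.11245)

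[7] Candan H and Grandclément P 2026 A new class of rotating black hole solutions endowed with a scalar hair (arXiv:2610.26678)

[8] Maselli A, Silva H O, Minamitsuji M and Berti E 2015 *Phys. Rev. D* **92** 104049 (arXiv:1508.03044)

[9] Charmousis C, Crisostomi M, Gregory R and Stergioulas N 2019 *Phys. Rev. D* **100** 084020 (arXiv:1903.05519)

[10] Anson T, Babichev E, Charmousis C and Hassaine M 2021 *JHEP* **01** 018 (arXiv:2006.06461)

[11] Fernandes P G S 2026 Exact analytic rotating black-hole solutions with primary hair (arXiv:2601.21163)

[12] Chodosh O and Shlapentokh-Rothman Y 2017 *Commun. Math. Phys.* **356** 1155

[13] Deffayet C, Pujolàs O, Sawicki I and Vikman A 2010 *JCAP* **10** 026 (arXiv:1008.0048)

[14] Babichev E and Esposito-Farèse G 2013 *Phys. Rev. D* **87** 044032 (arXiv:1212.1394)

[15] Vasy A 2013 *Invent. Math.* **194** 381

[16] Warnick C M 2015 *Commun. Math. Phys.* **333** 959

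[17] An J and Neeb K-H 2009 *Math. Z.* **262** 627 (arXiv:math/0703710)

[18] McOwen R C 1979 *Commun. Pure Appl. Math.* **32** 783; Bartnik R 1986 *Commun. Pure Appl. Math.* **39** 661

[19] Bardeen J M, Carter B and Hawking S W 1973 *Commun. Math. Phys.* **31** 161

[20] Paul R and Bhattacharya K 2026 Zeroth law of black hole mechanics in general Horndeski theories (arXiv:2611.09984)
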